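\documentclass[a4paper,onecolumn,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Vfix}{V_{\mathrm{fix}}}
\newcommand{\Vlin}{V_{\mathrm{lin}}}
\newcommand{\Vopt}{V_{\mathrm{opt}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Optimal Adaptive Circuit Reusing and its Sharp Advantage\\ in Randomized Benchmarking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many quantum learning protocols average over random circuits and run each circuit several times to save cost. Existing theory identifies the best fixed number of repetitions when the noise is known, and guarantees twice the corresponding variance under a linear cost when it is not. This work shows that the best fixed choice can be surpassed, even with no knowledge of the noise, by letting the outcomes of a circuit decide when to leave it. For any finite outcome set and any nondecreasing, unbounded cost model, we determine the smallest asymptotic variance of all unbiased strategies that adapt to the measurement outcomes. We then construct a single strategy that attains this limit for every noise, is exactly unbiased, and never exceeds its budget. For standard randomized benchmarking with a linear cost, we prove that the largest possible gain over the known optimal variance formula is exactly $\max_{y>0}(1+1/y)(1-e^{-y})\approx1.298$. With three outcomes the gain is unbounded, and in a shadow estimation task it grows exponentially with the number of qubits.
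\end{abstract}

\section{Introduction}\label{sc:intro}
Random circuits are a basic tool for learning about quantum devices. Randomized benchmarking (RB)~\cite{RB2005,RB2008,RB2012} extracts gate fidelities from random gate sequences, and shadow estimation~\cite{shadow} predicts observables from random measurements. In both cases, the quantity of interest is an average over an ensemble of circuits. Since loading a circuit usually takes much longer than running it once more, experiments collect many shots from each sampled circuit. This practice is called circuit reusing.

How often a circuit should be reused was studied for shadow estimation in Refs.~\cite{HelsenWalter,ZhouLiu}, and for general learning tasks by Chen, Liu, and Ma~\cite{CLM}. Suppose that $R$ shots of one circuit cost $t(R)$, and let $Y$ and $Z$ be the variances within and between circuits. With a budget $T_0$, the sample mean has variance $t(R)(Y/R+Z)/T_0$. For $t(R)=\alpha+\beta R$, Ref.~\cite{CLM} gives the optimal reusing times $R^*=\sqrt{\alpha Y/(\beta Z)}$, in agreement with the theory of two-stage sampling~\cite{Cochran}. When $Y$ and $Z$ are unknown, it shows that $R_0=\alpha/\beta$ loses at most a factor of $2$. If $t(R)$ only lies between $\alpha_l+\beta_lR$ and $\alpha_u+\beta_uR$, the factor becomes $\alpha_u/\alpha_l+\beta_u/\beta_l$.

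The same allocation problem occurs outside quantum information, for example in cluster randomized trials~\cite{WuWongCrespi}. Recently, Xiao~\cite{Xiao} used a pilot stage to select $R$ for binary outcomes. For $\alpha/\beta=9$ and $R\le64$, in a regime of rare events, the resulting variance is below $1.744$ times that of the best fixed $R$. These guarantees take the best fixed $R$ as the target. Outcome-dependent sampling has also been studied, for rare populations~\cite{SalehiSmith} and for a fixed list of items~\cite{Neyman,Hu}. Closest in method to the present work, Lee and Valiant~\cite{LeeValiant} estimate the fraction of coins whose bias exceeds $1/2$. They reduce fully adaptive algorithms to single-coin stopping rules and obtain optimality up to constant factors. For circuit reusing, however, the constant is exactly what is at stake. These results leave open what the smallest variance is, whether it can be reached without knowing the noise, and how far it lies below that of $R^*$.

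In this work, we answer these three questions. We first prove that every unbiased adaptive strategy has variance at least $\Vopt/T_0$, where $\Vopt$ is the smallest product of variance and cost among stopping rules for one circuit. This reduction loses no constant. We then give a strategy with variance $(\Vopt+o(1))/T_0$ for every noise, using no prior information about it. A fixed $R$ is one particular stopping rule. Hence, for large budgets, the factors $2$ and $\alpha_u/\alpha_l+\beta_u/\beta_l$ of Ref.~\cite{CLM} are replaced by a factor of at most $1$ for any known cost model, and no unbiased strategy of this kind does better on any instance.

We next apply these results to standard RB, whose outcomes are binary. We prove a variance inequality for arbitrary stopping rules, which shows that adaptivity improves on the optimal variance formula of Ref.~\cite{CLM} by a factor of up to $\gamma\approx1.298$ and never by more. The cap is special to binary outcomes. In a shadow estimation task on $n$ qubits with three outcomes, the gain is of order $2^n$. All results are analytical.

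The paper proceeds as follows. Section~\ref{sc:general} formulates adaptive reusing, proves the lower bound, and presents the strategy that attains it. Section~\ref{sc:RB} determines the advantage in standard RB, and Section~\ref{sc:shadow} treats shadow estimation. Section~\ref{sc:conclude} discusses limitations and open problems.

\section{Adaptive circuit reusing in quantum learning tasks}\label{sc:general}
\subsection{Formulation of the optimization issue for adaptive reusing}
After classical post-processing, one shot returns a value in a finite set $\mathcal{X}\subset\mathbb{R}$ of size $K\geq2$. A circuit, together with its noise, defines a distribution $p=(p_x)_{x\in\mathcal{X}}$ with mean $\mu_p$ and variance $\sigma_p^2$. As in Ref.~\cite{CLM}, circuits are sampled independently, and the shots of a given circuit are independent and identically distributed. The task is thus described by the law $\nu$ of $p$. The target and the two variance components are
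\begin{equation}
\mu=\E_\nu(\mu_p),\qquad Y=\E_\nu(\sigma_p^2),\qquad Z=\V_\nu(\mu_p).
\end{equation}
For a word $u=x_1\cdots x_s$ of outcomes, we write $|u|=s$, $P_p(u)=p_{x_1}\cdots p_{x_s}$, and $P_\nu(u)=\E_\nu P_p(u)$. The empty word $\emptyset$ has probability $1$.

The cost $t(R)$ is known, nondecreasing, and unbounded, with $t(0)=0<t(1)$. This covers both the linear model and the batch model $t(R)=C_1\lceil R/R_c\rceil+C_2$ measured in Ref.~\cite{CLM}. The best fixed reusing times gives the variance $\Vfix/T_0$, where
\begin{equation}\label{eq:Vfix}
\Vfix(\nu)=\inf_{R\in\mathbb{Z}^+}t(R)\left(\frac{Y}{R}+Z\right).
\end{equation}

We now enlarge the set of options. At each step, a \emph{strategy} takes one shot of a new circuit, takes one more shot of any earlier circuit, or halts with an estimate $\hat\mu$. Its choices and its estimate may depend on all previous outcomes and on private randomness. As in Ref.~\cite{CLM}, circuits enter only through their post-processed outcomes. If circuit $i$ receives $R_i$ shots, we require $\sum_it(R_i)\le T_0$ in every run. A strategy is \emph{unbiased} if $\E_\nu(\hat\mu)=\mu$ for every $\nu$, as is true of the sample mean. An unbiased strategy may be tuned to a presumed noise model, but a wrong model must affect only its variance.

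\begin{question}\label{ques:opt}
Given a budget $T_0$, how small can $\V_\nu(\hat\mu)$ be among all unbiased strategies? Can one strategy attain this value for all $\nu$ simultaneously?
\end{question}

The answer is expressed through a much smaller class of procedures. A \emph{reusing rule} $(\tau,h)$ acts on a single circuit. It takes shots until a bounded, possibly randomized, stopping time $\tau\geq1$, and it outputs a function $h$ of the observed word such that
\begin{equation}\label{eq:unbiased}
\E_p(h)=\mu_p\quad\text{for every }p.
\end{equation}
We define
\begin{equation}\label{eq:Vopt}
\Vopt(\nu)=\inf_{(\tau,h)}\ \V_\nu(h)\,\E_\nu\big(t(\tau)\big).
\end{equation}
Taking $\tau=R$ and letting $h$ be the sample mean shows that $\Vopt\le\Vfix$. Appendix~\ref{app:convex} explains how to optimize rules of a given depth by convex programming. In the batch model, every rule can be run with feedback only once per batch, because the current batch can be completed at no extra cost.

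\subsection{The variance limit with noise information}
A general strategy can compare circuits, return to earlier ones, and process all data jointly. The following theorem shows that none of this improves on Eq.~\eqref{eq:Vopt}, even if the strategy is tuned to the true $\nu$.

\begin{theorem}\label{thm:lower}
Every unbiased strategy with budget $T_0$ satisfies, for every $\nu$,
\begin{equation}
\V_\nu(\hat\mu)\geq\frac{\Vopt(\nu)}{T_0}.
\end{equation}
\end{theorem}

The proof converts the strategy into a rule. The idea of singling out one circuit and averaging over the others follows Lee and Valiant~\cite{LeeValiant}, who apply it to statistical distances. Applying it to the martingale increments of the estimator is what makes the reduction exact. The resulting rule weights increments by inverse survival probabilities, as in unbiased Monte Carlo methods~\cite{RheeGlynn}.

\begin{proof}
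Fix $\nu$ and label the circuits in order of first use. A history $g$ is a list of pairs (circuit, outcome), and the budget allows only finitely many histories. Let $u_i(g)$ be the word of outcomes of circuit $i$ in $g$. Let $\kappa(g,i)$ be the probability, over the private randomness, that the strategy makes the choices recorded in $g$ when fed the outcomes in $g$, and then selects circuit $i$. Define $\kappa(g,\mathrm{halt})$ likewise, and put $\kappa(g)=\kappa(g,\mathrm{halt})+\sum_i\kappa(g,i)$. These numbers do not depend on the law of the circuits, and the strategy halts at $g$ with probability
\begin{equation}\label{eq:history}
\kappa(g,\mathrm{halt})\prod_jP_\nu\big(u_j(g)\big).
\end{equation}
Averaging $\hat\mu$ over the private randomness, given the final history, preserves unbiasedness and does not increase the variance. We may therefore assume $\hat\mu=\hat\mu(g)$.

Let $P_\nu(x|u)=P_\nu(ux)/P_\nu(u)$, with the value $1/K$ if $P_\nu(u)=0$. Write $(g,i,x)$ for the history $g$ extended by $(i,x)$. For $\kappa(g)>0$, define by backward recursion
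\begin{equation}
\begin{split}
\kappa(g)M(g)&=\kappa(g,\mathrm{halt})\,\hat\mu(g)+\sum_i\kappa(g,i)M(g,i),\\
M(g,i)&=\sum_xP_\nu\big(x|u_i(g)\big)M(g,i,x).
\end{split}
\end{equation}
Terms with $\kappa(g,i)=0$ are omitted throughout. Under $\nu$, the values of $M$ along a run form a martingale from $\mu$ to $\hat\mu$. Its increments come alternately from choices and from outcomes, and the latter are $D(g,i,x)=M(g,i,x)-M(g,i)$. Set
\begin{equation}
\begin{split}
\omega(g,i)&=\kappa(g,i)\prod_{j\neq i}P_\nu\big(u_j(g)\big),\qquad
w(u)=\sum_{g,i:\,u_i(g)=u}\omega(g,i),\\
a(ux)&=\frac{1}{w(u)}\sum_{g,i:\,u_i(g)=u}\omega(g,i)D(g,i,x),
\end{split}
\end{equation}
with $a(ux)=0$ if $w(u)=0$. The contribution of a fixed $i$ to $w(u)$ is the probability that circuit $i$ receives more than $|u|$ shots, when its first outcomes are forced to be $u$ and the other circuits are drawn from $\nu$. Hence $w(ux)\le w(u)$, and $\bar N=w(\emptyset)>0$ is the expected number of circuits used.

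By construction, $\sum_xP_\nu(ux)a(ux)=0$ for each $u$. Orthogonality of martingale increments and Jensen's inequality give
\begin{equation}\label{eq:redvar}
\V_\nu(\hat\mu)\geq\sum_{g,i,x}\omega(g,i)P_\nu\big(u_i(g)x\big)D(g,i,x)^2\geq\sum_{u,x}w(u)P_\nu(ux)a(ux)^2.
\end{equation}
Adding up the expected cost shot by shot gives
\begin{equation}\label{eq:redcost}
T_0\geq\sum_uw(u)P_\nu(u)\big[t(|u|+1)-t(|u|)\big].
\end{equation}

To use unbiasedness, fix any $p$. Let $\E^{i,p}$ denote the expectation when circuit $i$ has distribution $p$ and the others are drawn from $\nu$. Under the law $(1-\epsilon)\nu+\epsilon\delta_p$, the mean of $\hat\mu$ is $\mu+\epsilon(\mu_p-\mu)$. Differentiating at $\epsilon=0$ with the help of Eq.~\eqref{eq:history} yields
\begin{equation}
\sum_i\big(\E^{i,p}(\hat\mu)-\mu\big)=\mu_p-\mu.
\end{equation}
Under $\E^{i,p}$, all increments of $M$ still have mean zero, except those due to outcomes of circuit $i$. Thus $\E^{i,p}(\hat\mu)-\mu=\sum_{g,x}\omega(g,i)P_p(u_i(g)x)D(g,i,x)$, and summing over $i$ gives
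\begin{equation}\label{eq:redmean}
\sum_{u,x}w(u)P_p(ux)a(ux)=\mu_p-\mu.
\end{equation}

Now consider the following procedure for one circuit. Take a first shot. After observing the word $ux$, continue with probability $w(ux)/w(u)$. On stopping, output
\begin{equation}
h=\mu+\bar N\sum_{s=1}^{\tau}a(x_1\cdots x_s).
\end{equation}
Under $p$, the observed word begins with $ux$ with probability $P_p(ux)w(u)/\bar N$. Eq.~\eqref{eq:redmean} therefore implies Eq.~\eqref{eq:unbiased}, so this is a reusing rule. Under $\nu$, the summands of $h$ are martingale increments, and $\V_\nu(h)$ equals $\bar N$ times the last sum in Eq.~\eqref{eq:redvar}. Finally, $\E_\nu t(\tau)$ equals $1/\bar N$ times the sum in Eq.~\eqref{eq:redcost}. Consequently, $\Vopt\le\V_\nu(h)\,\E_\nu t(\tau)\le T_0\V_\nu(\hat\mu)$.
\end{proof}

\subsection{Attaining the limit without noise information}
The best rule depends on $\nu$, so we learn it from a short pilot stage, a standard device in sampling~\cite{Cochran,Xiao}. The cost of a rule is random, and simply averaging until the budget runs out would introduce a bias. We avoid this by fixing the number of circuits in advance and reserving one shot for each of them.

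In this subsection, we rescale the outcomes so that $\mathcal{X}\subset[-1,1]$. For an integer $L\geq1$ and a real $H\geq1$, let $\mathcal{R}_{L,H}$ be the compact set of rules with $\tau\le L$ and $|h|\le H$. Let $V_{L,H}(\nu)$ be the minimum in Eq.~\eqref{eq:Vopt} restricted to $\mathcal{R}_{L,H}$. We put
\begin{equation}
S=\binom{L+K-1}{K-1},\qquad N_L=\frac{T_0}{t(L)},\qquad\delta=\left(\frac{S\ln N_L}{N_L}\right)^{1/3}.
\end{equation}
Here, $S$ is the number of histograms of $L$ shots, which equals $L+1$ for binary outcomes.

\begin{tcolorbox}[title={Adaptive reusing strategy},breakable]
\begin{itemize}
\item[1.] Run $N_0=\lceil\delta N_L\rceil$ random circuits $L$ times each. Let $\hat P$ be the empirical law of the resulting words, averaged over permutations of the $L$ shots.
\item[2.] Select a rule in $\mathcal{R}_{L,H}$ that minimizes $\hat v\hat c$, where $\hat v=\V_{\hat P}(h)$ and $\hat c=\E_{\hat P}\,t(\tau)$.
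\item[3.] Set $T_1=T_0-(N_0+1)t(L)$ and $N=\lfloor T_1/(\hat c+2\delta t(L))\rfloor$.
\item[4.] For $i=1,\ldots,N$, sample a new circuit. If the remaining budget is at least $t(L)+(N-i)t(1)$, apply the selected rule and call its output $h_i$. Otherwise, take one shot and call its outcome $h_i$.
\item[5.] Return $\hat\mu=\frac1N\sum_{i=1}^Nh_i$.
\end{itemize}
\end{tcolorbox}

\begin{theorem}\label{thm:upper}
Suppose that $N_L\geq3$ and $\delta\le1/8$. The strategy above is unbiased, never exceeds the budget, and satisfies
\begin{equation}\label{eq:finite}
T_0\V_\nu(\hat\mu)\le V_{L,H}(\nu)+20H^2t(L)\,\delta\quad\text{for every }\nu.
\end{equation}
In particular, let $L$ and $H$ tend to infinity with $T_0$, slowly enough that $H^2t(L)\delta\to0$. This choice does not depend on $\nu$, and it gives
\begin{equation}\label{eq:limit}
\lim_{T_0\to\infty}T_0\V_\nu(\hat\mu)=\Vopt(\nu)\le\Vfix(\nu)\quad\text{for every }\nu.
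\end{equation}
\end{theorem}

\begin{proof}
Write $t_L=t(L)$. Since $S\geq2$, we have $\delta N_L=S\ln N_L/\delta^2\geq128$. Using $t(1)\le\hat c\le t_L$, we obtain
\begin{equation}\label{eq:Nbound}
N\geq\frac{T_0-(\delta N_L+4)t_L}{\hat c+2\delta t_L}\geq\frac{(1-2\delta)T_0}{\hat c+2\delta t_L}\geq\frac{N_L}{2}.
\end{equation}
At least $Nt(1)$ of the budget remains after the pilot. By induction, Step 4 leaves at least $(N-i)t(1)$ after circuit $i$, so the budget is respected.

Condition on the pilot, which fixes $N$ and the rule. The treatment of circuit $i$ is decided before that circuit is sampled, and both treatments have mean $\mu$. Hence the $h_i-\mu$ are martingale increments, and $\hat\mu$ is conditionally unbiased. Let $v$ and $c$ be the true variance and expected cost of the selected rule, and let $\phi$ be the conditional probability that the one-shot option is ever used. One shot has variance at most $1$, so
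\begin{equation}\label{eq:condvar}
\V(\hat\mu\,|\,\text{pilot})\le\frac{\min\{v+\phi,\,H^2\}}{N}.
\end{equation}

Let $\epsilon$ be the total variation distance between $\hat P$ and $P_\nu$ on words of length $L$. Both laws are permutation invariant, so $\epsilon$ is also the distance between the empirical and true laws of the histogram. The Cauchy--Schwarz inequality gives $\E(\epsilon)\le\frac12\sqrt{S/N_0}\le\delta/2$. Changing one pilot circuit changes $\epsilon$ by at most $1/N_0$, so Eq.~\eqref{eq:mcdiarmid} implies
\begin{equation}\label{eq:bad}
\Pr(\epsilon>\delta)\le e^{-N_0\delta^2/2}\le\frac{1}{N_L}\le\frac{\delta}{128}.
\end{equation}

Assume now that $\epsilon\le\delta$. The variance of $h$ is the minimum of $\E(h-b)^2$ over $|b|\le H$, and $0\le(h-b)^2\le4H^2$. Thus every rule in $\mathcal{R}_{L,H}$ satisfies
\begin{equation}
|\hat c-c|\le t_L\delta,\qquad|\hat v-v|\le4H^2\delta,\qquad|\hat v\hat c-vc|\le5H^2t_L\delta.
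\end{equation}
For the selected rule, it follows that $v\hat c\le\hat v\hat c+4H^2t_L\delta\le V_{L,H}+9H^2t_L\delta$.

To bound $\phi$, let $\tau_1,\ldots,\tau_N$ be the independent stopping times that the rule would produce on the $N$ circuits. If $\sum_it(\tau_i)\le T_1$, the budget before circuit $i$ is at least $t_L+\sum_{j\geq i}t(\tau_j)$, and the one-shot option is never used. Since $T_1\geq N(c+\delta t_L)$, Eq.~\eqref{eq:mcdiarmid} gives $\phi\le e^{-2N\delta^2}\le1/N_L\le\delta$. Eqs.~\eqref{eq:Nbound} and~\eqref{eq:condvar} then yield
\begin{equation}
T_0\V(\hat\mu\,|\,\text{pilot})\le\frac{(v+\delta)(\hat c+2\delta t_L)}{1-2\delta}\le\frac{V_{L,H}+\frac{49}{4}H^2t_L\delta}{1-2\delta}\le V_{L,H}+19H^2t_L\delta,
\end{equation}
where we used $V_{L,H}\le H^2t_L$ and $\delta\le1/8$. If instead $\epsilon>\delta$, the same two equations give $T_0\V(\hat\mu\,|\,\text{pilot})\le2H^2t_L$. Averaging over the pilot with Eq.~\eqref{eq:bad} proves Eq.~\eqref{eq:finite}.

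Every rule belongs to $\mathcal{R}_{L,H}$ for large $L$ and $H$, so $V_{L,H}(\nu)\to\Vopt(\nu)$. Together with Theorem~\ref{thm:lower}, this proves Eq.~\eqref{eq:limit}.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} answer Question~\ref{ques:opt} to leading order in the budget. The inequality $\Vopt\le\Vfix$ is strict under mild conditions. For a linear cost, Appendix~\ref{app:strict} proves strictness whenever $Z>0$, the shot variance $\sigma_p^2$ differs between circuits, and $\alpha/\beta$ is large enough. The next two sections determine how large the gap can be.

\section{The advantage of adaptive reusing in standard RB}\label{sc:RB}
\subsection{Standard RB with adaptive reusing}
In standard RB on $n$ qubits, one applies $m$ random Clifford gates and their overall inverse to a state $\rho$, and then measures $\{Q,\mathbb{I}-Q\}$. For a fixed length $m$, we have $\mathcal{X}=\{0,1\}$, and we identify a sequence with its survival probability $p=\Tr(Q\rho_f)\in[0,1]$, where $\rho_f$ is the noisy final state. Then
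\begin{equation}
\mu=\E_\nu(p),\qquad Y=\E_\nu\big(p(1-p)\big),\qquad Z=\V_\nu(p),\qquad Y+Z=\mu(1-\mu).
\end{equation}
The adaptive strategy is unbiased, so its estimates can be fitted to the usual exponential decay in $m$. Its variance guarantee does not require gate-independent noise.

For the linear cost, we compare with
\begin{equation}
\Vlin=\inf_{R\in[1,\infty)}(\alpha+\beta R)\left(\frac YR+Z\right).
\end{equation}
This is $\Vfix$ without the rounding of $R$. We have $(\sqrt{\alpha Z}+\sqrt{\beta Y})^2\le\Vlin\le\Vfix$. The first inequality is an equality when $R^*\geq1$, and $\Vlin/T_0$ is then the optimal variance given in Ref.~\cite{CLM}. The comparison is governed by the constant
\begin{equation}\label{eq:gamma}
\gamma=\max_{y>0}\left(1+\frac1y\right)\left(1-e^{-y}\right)\approx1.298,
\end{equation}
whose maximizer $y^*\approx1.793$ solves $e^y=1+y+y^2$.

\subsection{Theoretical analyses}
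The following theorem extends the variance formula $Y/R+Z$ to an inequality for all stopping rules. It does not involve the cost model.

\begin{theorem}\label{thm:binary}
For binary outcomes, every reusing rule and every $\nu$ satisfy
\begin{align}
\V_\nu(h)&\geq\frac1\gamma\left(\frac{Y}{\bar r}+Z\right),\label{eq:sharp}\\
\V_\nu(h)&\geq\frac{Y+Z}{\bar r},\label{eq:free}
\end{align}
where $\bar r=\E_\nu(\tau)$ is the mean reusing times.
\end{theorem}

\begin{proof}
If $\nu$ has one atom, both claims follow from Wolfowitz's inequality, Lemma~\ref{lem:wolfowitz}. We next treat two atoms, and then reduce the general case to these two cases.

\emph{A coupling for two atoms.} Let $p=p_J$, where $J\in\{0,1\}$, $\Pr(J=1)=\pi\in(0,1)$, and $\Delta=p_1-p_0>0$. Write $r_j=\E_{p_j}(\tau)$. Exchanging the two outcomes and replacing $h$ by $1-h$ if necessary, we assume $p_0+p_1\le1$.

Give each shot an independent hidden type $1$, $0$, or $\star$, with probabilities $p_0$, $1-p_1$, and $\Delta$, respectively. The types are independent of $J$. A shot of type $0$ or $1$ returns its type, and a shot of type $\star$ returns $J$. This reproduces the law of the outcomes $x_s$. Let $\xi_s$ equal $1-\mu$, $-\mu$, or $\pi-\mu$ for the three types, so that $\xi_s$ is the conditional mean of $x_s-\mu$ given the type. The $\xi_s$ are independent and centered, and
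\begin{equation}\label{eq:Yc}
\begin{gathered}
Y_c:=\E(\xi_s^2)=\E(x_s\xi_s)=\mu(1-\mu)-\pi(1-\pi)\Delta,\\
Z=\pi(1-\pi)\Delta^2,\qquad Y=Y_c+\pi(1-\pi)\Delta(1-\Delta).
\end{gathered}
\end{equation}
Let $I$ be the indicator that a $\star$ occurs among the first $\tau$ shots, and let $\eta=\E(I)>0$. We project $h$ onto the two variables
\begin{equation}
W_1=\sum_{s=1}^\tau\xi_s,\qquad W_2=(J-\pi)I.
\end{equation}

Wald's identities give $\E(W_1|J)=0$ and $\E(W_1^2)=Y_c\bar r$. To find $\E(hW_1)$, multiply the type probabilities by $1+\epsilon\xi$. Given $J$, the outcomes remain independent and identically distributed, so Eq.~\eqref{eq:unbiased} implies $\E[h\prod_{s\le\tau}(1+\epsilon\xi_s)]=\mu+\epsilon Y_c$ for small $\epsilon$. Differentiating gives $\E(hW_1)=Y_c$.

Until the first $\star$, the run does not depend on $J$. Hence each of $I$, $(1-I)h$, and $(1-I)W_1$ is a function of the types and the private randomness alone, and is independent of $J$. It follows that $\E(W_2)=0$ and
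\begin{equation}
\begin{split}
\E(W_2^2)&=\pi(1-\pi)\eta,\\
\E(hW_2)&=\E\big(h(J-\pi)\big)=\pi(1-\pi)\Delta,\\
\E(W_1W_2)&=\E\big(W_1(J-\pi)\big)=0.
\end{split}
\end{equation}
Bessel's inequality, with $W_1$ omitted if $Y_c=0$, now gives
\begin{equation}\label{eq:bessel}
\V_\nu(h)\geq\frac{Y_c}{\bar r}+\frac{Z}{\eta}.
\end{equation}

\emph{The bounds for two atoms.} The expected number of shots of type $\star$ is $\Delta\bar r$, so $\eta\le\Delta\bar r$. Substituting this into Eq.~\eqref{eq:bessel} and using Eq.~\eqref{eq:Yc} proves Eq.~\eqref{eq:free}.

For Eq.~\eqref{eq:sharp}, we may assume $p_1<1$. Otherwise $p_0=0$ and $Y=0$, and the claim follows from $\V_\nu(h)\geq Z$. Suppose first that $r_0>r_1$. Since $p_0+p_1\le1$, both $p_J(1-p_J)$ and $1/r_J$ are nondecreasing in $J$, so their covariance is nonnegative. The Law of Total Variance, Lemma~\ref{lem:wolfowitz}, and Jensen's inequality give
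\begin{equation}
\V_\nu(h)\geq Z+\E\left(\frac{p_J(1-p_J)}{r_J}\right)\geq Z+Y\,\E\left(\frac1{r_J}\right)\geq Z+\frac{Y}{\bar r}.
\end{equation}

Suppose next that $r_0\le r_1$, so that $r_0\le\bar r$. Put $\lambda=1-\Delta/(1-p_0)\in(0,1)$. Given $J=0$, the outcomes, and the private randomness, each observed $0$ has type $0$ independently with probability $\lambda$, and type $\star$ otherwise. The number $k$ of observed zeros has mean $(1-p_0)r_0$ under $p_0$. Since $I$ is independent of $J$, Jensen's inequality gives
\begin{equation}
1-\eta=\E_{p_0}(\lambda^k)\geq\lambda^{(1-p_0)r_0}.
\end{equation}
The condition $p_0+p_1\le1$ means $1-p_0\geq(1+\Delta)/2$, and hence $\lambda\geq(1-\Delta)/(1+\Delta)\geq(1-\Delta)^2$. The elementary inequality $\ln(1/\lambda)\le(1-\lambda)/\sqrt\lambda$ then yields
\begin{equation}
(1-p_0)\ln\frac1\lambda\le\frac{\Delta}{\sqrt\lambda}\le\frac{\Delta}{1-\Delta}.
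\end{equation}
Thus $\eta\le1-e^{-y}$ with $y=\bar r\Delta/(1-\Delta)$, and Eq.~\eqref{eq:gamma} gives $1/\eta\geq(1+1/y)/\gamma$. By Eqs.~\eqref{eq:Yc} and~\eqref{eq:bessel},
\begin{equation}
\V_\nu(h)\geq\frac{Y_c}{\bar r}+\frac1\gamma\left(Z+\frac{\pi(1-\pi)\Delta(1-\Delta)}{\bar r}\right)\geq\frac1\gamma\left(\frac Y{\bar r}+Z\right).
\end{equation}

\emph{General $\nu$.} Fix the rule, let $\mu$ be the mean of $\nu$, and define the polynomials
\begin{equation}
r(p)=\E_p(\tau),\qquad\Phi(p)=\gamma\V_p(h)+(\gamma-1)(p-\mu)^2.
\end{equation}
Every law $\nu'$ satisfies $\E_{\nu'}(\Phi)\geq\gamma\V_{\nu'}(h)-Z(\nu')$, with equality for $\nu'=\nu$. Apply Lemma~\ref{lem:twopoint} with $\psi(p)=p(1-p)$. It provides a law $\nu'$ with at most two atoms and the same $Y$, for which
\begin{equation}
\big(\gamma\V_\nu(h)-Z\big)\bar r=\E_\nu(\Phi)\E_\nu(r)\geq\E_{\nu'}(\Phi)\E_{\nu'}(r)\geq\big(\gamma\V_{\nu'}(h)-Z(\nu')\big)\E_{\nu'}(r)\geq Y.
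\end{equation}
This is Eq.~\eqref{eq:sharp}. For Eq.~\eqref{eq:free}, apply the lemma with $\Phi(p)=\E_p(h-\mu)^2$ and $\psi(p)=p$. Now $\nu'$ has mean $\mu$, so $\V_\nu(h)\bar r\geq\V_{\nu'}(h)\E_{\nu'}(r)\geq\mu(1-\mu)=Y+Z$.
\end{proof}

\begin{corollary}\label{cor:RB}
For binary outcomes and any cost model with $t(R)\geq\alpha+\beta R$ for all $R\geq1$, where $\alpha\geq0$ and $\beta>0$,
\begin{equation}
\Vopt\geq\max\left\{\frac{\Vlin}{\gamma},\ (\alpha+\beta)Z+\beta Y\right\}.
\end{equation}
\end{corollary}
\begin{proof}
Every rule has $\E_\nu t(\tau)\geq\alpha+\beta\bar r$ and $\bar r\geq1$, so Eq.~\eqref{eq:sharp} gives the first bound. For the second, add $\alpha\V_\nu(h)\geq\alpha Z$ to $\beta\bar r\,\V_\nu(h)\geq\beta(Y+Z)$.
\end{proof}

The second bound has two consequences for the linear cost. The choice $R_0=\alpha/\beta$ of Ref.~\cite{CLM} has variance $2(\alpha Z+\beta Y)/T_0$, so in standard RB it remains $2$-optimal against all unbiased adaptive strategies. Also, when $\alpha=0$, one shot per sequence is optimal in this class. This is the choice made in fully randomized benchmarking~\cite{Kwiatkowski}.

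\subsection{A rule that attains the largest advantage}
We now show that $\gamma$ cannot be lowered. Consider the following screening rule with parameters $R\le L$. Take $R$ shots. If all of them return $0$, stop and output $h=0$. Otherwise, continue to $L$ shots, count the total number $k$ of ones, and output
\begin{equation}\label{eq:screen}
h=\frac{k/L}{1-\binom{L-k}{R}\big/\binom LR}.
\end{equation}
This is the conditional mean of $x_1$ given $k$ and the event that the first $R$ shots contain a one. Hence $h\in[0,1]$ and $\E_p(h)=p$. The design is an instance of two-stage sequential sampling~\cite{SalehiSmith}, and the estimator is of the type introduced in Ref.~\cite{GMS}. What we add is that this simple rule is extremal.

\begin{theorem}\label{thm:tight}
For binary outcomes and $t(R)=\alpha+\beta R$,
\begin{equation}
\sup\frac{\Vlin}{\Vopt}=\gamma,
\end{equation}
where the supremum runs over $\alpha,\beta>0$ and all $\nu$ with $0<\mu<1$. The supremum is unchanged if $\nu$ is required to arise from standard Clifford RB with gate-independent Markovian noise.
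\end{theorem}

\begin{proof}
The upper bound is Corollary~\ref{cor:RB}. For the converse, let $p=q\in(0,1)$ with probability $\pi$, and $p=0$ otherwise. Then $Y=\pi q(1-q)$ and $Z=\pi(1-\pi)q^2$. The screening rule has variance at most $\pi\E_q(h^2)$ and expected cost at most $\alpha+\beta R+\pi\beta L$. By the law of large numbers and dominated convergence,
\begin{equation}
\lim_{L\to\infty}\E_q(h^2)=\frac{q^2}{1-(1-q)^R}.
\end{equation}
Taking first $\pi\to0$ and then $L\to\infty$, we obtain
\begin{equation}\label{eq:gain}
\liminf_{\pi\to0}\frac{\Vlin}{\Vopt}\geq\frac{\big(q\sqrt\alpha+\sqrt{\beta q(1-q)}\big)^2\big(1-(1-q)^R\big)}{q^2(\alpha+\beta R)}.
\end{equation}
With $q=y^*/R$ and $\alpha=\beta y^*R$, the right-hand side tends to $(1+1/y^*)(1-e^{-y^*})=\gamma$ as $R\to\infty$.

To realize these laws in RB, let $d=2^n$, $\rho=|0\rangle\langle0|^{\otimes n}$, and $Q=q\rho$. Let the noise after each of the $m\geq1$ random gates be conjugation by a fixed nonidentity Pauli operator. The whole noisy sequence is then a Pauli operator, so $p\in\{0,q\}$. The RB decay parameter of this channel is $f=-1/(d^2-1)$, and the decay formula~\cite{RB2012} gives $\pi=\mu/q=f^m+(1-f^m)/d$. This is positive and tends to $0$ as $n\to\infty$.
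\end{proof}

The channel in the proof is chosen for convenience. With the outcomes exchanged, the same laws describe a device on which most sequences never fail, while rare sequences fail with probability $q$. Moderate parameters already come close to the limit. For $q=0.1$, $\alpha/\beta=30$, and $R=17$, the right-hand side of Eq.~\eqref{eq:gain} exceeds $1.27$.

\section{The advantage of adaptive reusing in shadow estimation}\label{sc:shadow}
With three outcomes, a single shot can reveal that a circuit has a large shot variance without revealing much about its mean. No analogue of the constant $\gamma$ then exists. To see this, consider noiseless shadow estimation~\cite{shadow} of $o=\Tr(O\rho)$ for a nonidentity Pauli observable $O$ in dimension $d=2^n$. A random Clifford circuit $U$ and a measured bit string $b$ give the value
\begin{equation}
x=(d+1)\langle b|UOU^\dagger|b\rangle\in\{0,\pm(d+1)\}.
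\end{equation}

\begin{theorem}\label{thm:shadow}
In this task, with $t(R)=\alpha+\beta R$,
\begin{equation}
\Vfix\geq\beta d,\qquad\Vopt\le(\alpha+2\beta)(1+do^2).
\end{equation}
In particular, $\Vfix/\Vopt\geq2^n\beta/(2\alpha+4\beta)$ whenever $o^2\le1/d$.
\end{theorem}

\begin{proof}
The operator $UOU^\dagger$ is diagonal with probability $1/(d+1)$. In that case, $x=\pm(d+1)$ with mean $(d+1)o$. Otherwise, $x=0$. Thus $Y=(d+1)(1-o^2)$ and $Z=do^2$, and Eq.~\eqref{eq:Vfix} gives $\Vfix\geq\beta(Y+Z)\geq\beta d$.

Consider the rule that stops with $h=0$ if the first outcome is $0$, and otherwise takes $d+2$ shots in total and averages the nonzero outcomes. Let $p$ be any distribution on the three values. Given the positions of the zeros, the nonzero outcomes are identically distributed, so $\E_p(h)=\E_p(x_1)=\mu_p$. In the present task, this rule has expected cost $\alpha+2\beta$ and variance $Z+Y/(d+2)\le do^2+1$.
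\end{proof}

The scale $o^2\approx1/d$ is natural, since the average of $o^2$ over nonidentity Pauli observables is at most $1/(d+1)$ for any state. Theorem~\ref{thm:shadow} shows that the best fixed $R$ can be exponentially far from optimal within the reusing framework. It is a separation and not a recommended way to measure one known Pauli observable, which can be measured directly.

\section{Conclusion and outlook}\label{sc:conclude}
We have determined the smallest asymptotic variance of unbiased, outcome-adaptive circuit reusing, and shown that it can be attained without information about the noise. For large budgets, this removes the factor of $2$ previously paid for unknown noise, and it can improve on the best fixed reusing times. In standard RB with a linear cost, the largest improvement over the known optimal formula is $\gamma\approx1.298$. With more outcomes, it is unbounded.

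Several questions remain. The error term in Eq.~\eqref{eq:finite} is conservative and is small only for large budgets, so $R_0$ may still be preferable in short experiments. The optimal rate of convergence is open. Our lower bounds do not cover biased estimators, estimators that are unbiased only under a restricted noise model, or methods that use a classical simulation of each circuit~\cite{CRM}. In RB, we have treated each sequence length separately, and a joint optimization over lengths is a natural next step. Finally, an experimental test would need to include the latency of feedback in the cost model.

\appendix

\section{Preliminary}\label{app:pre}
\subsection{Stopped sums and concentration}
Let $\xi_1,\xi_2,\ldots$ be identically distributed with finite variance, each independent of the past, and let $\tau$ be a bounded stopping time. Wald's identities state that $\E\sum_{s\le\tau}\xi_s=\E(\xi_1)\E(\tau)$ and, if $\E(\xi_1)=0$, that $\E(\sum_{s\le\tau}\xi_s)^2=\E(\xi_1^2)\E(\tau)$.

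If a function $F$ of $N$ independent variables changes by at most $b$ when one variable is changed, McDiarmid's inequality~\cite{McDiarmid} states that, for $z>0$,
\begin{equation}\label{eq:mcdiarmid}
\Pr\big(F-\E(F)\geq z\big)\le\exp\left(-\frac{2z^2}{Nb^2}\right).
\end{equation}

We also use the sequential Cram\'er--Rao inequality of Wolfowitz~\cite{Wolfowitz}, whose proof is short in our setting.

\begin{lemma}\label{lem:wolfowitz}
Every reusing rule satisfies $\V_p(h)\,\E_p(\tau)\geq\sigma_p^2$ for every $p$.
\end{lemma}
\begin{proof}
Apply Eq.~\eqref{eq:unbiased} to the distribution $p_x(1+\epsilon(x-\mu_p))$ and differentiate at $\epsilon=0$. This gives $\E_p(hW)=\sigma_p^2$ for $W=\sum_{s\le\tau}(x_s-\mu_p)$. Since $\E_p(W)=0$ and $\E_p(W^2)=\sigma_p^2\E_p(\tau)$, the Cauchy--Schwarz inequality proves the claim.
\end{proof}

\subsection{Reduction to two atoms}
The next lemma is a standard extreme-point argument for moment problems.

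\begin{lemma}\label{lem:twopoint}
Let $\Phi\geq0$, $r>0$, and $\psi$ be continuous on $[0,1]$. For every law $\nu$, there is a law $\nu'$ with at most two atoms such that $\E_{\nu'}(\psi)=\E_\nu(\psi)$ and $\E_{\nu'}(\Phi)\E_{\nu'}(r)\le\E_\nu(\Phi)\E_\nu(r)$.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem, some finitely supported law has the same three expectations as $\nu$. Put $a=\E_\nu(\Phi)$ and $b=\E_\nu(r)>0$. Among laws on that finite support with the prescribed mean of $\psi$, minimize $\E(b\Phi+ar)$. This linear program has two equality constraints, so it has a solution $\nu'$ with at most two nonzero weights. The corresponding expectations $a'$ and $b'$ satisfy $ba'+ab'\le2ab$. If $a=0$, then $a'=0$. Otherwise, the inequality of arithmetic and geometric means gives $a'b'\le ab$.
\end{proof}

\section{Computing the reusing rule for generic cost models}\label{app:convex}
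Step 2 of the strategy does not require a search over all words. We describe rules on the lattice of histograms, as Lee and Valiant do for coins~\cite{LeeValiant}. For a histogram $k=(k_x)$ with $1\le|k|\le L$, let $P(k)$ be the probability of one particular word with that histogram. It may be computed from $P_\nu$ or from $\hat P$, since both are permutation invariant. Let $e_x$ be the histogram of the single outcome $x$.

Introduce continuation weights $w(k)\geq0$, stopping weights $z(k)\geq0$, and real numbers $y(k)$. Set $w(0)=1$ and $w(k)=0$ for $|k|=L$, and impose
\begin{equation}\label{eq:constraints}
\begin{gathered}
w(k)+z(k)=\sum_{x:\,k_x>0}w(k-e_x),\qquad|y(k)|\le Hz(k),\\
\sum_ky(k)\prod_xp_x^{k_x}=\mu_p\quad\text{for all }p.
\end{gathered}
\end{equation}
After homogenizing to degree $L$ with $\sum_xp_x=1$, the last condition becomes $S$ linear equations. They imply that $\sum_kP(k)y(k)$ equals the mean $\mu_P$ of one shot under $P$. Define
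\begin{equation}
c=\sum_kP(k)z(k)t(|k|),\qquad v=\sum_kP(k)\frac{y(k)^2}{z(k)}-\mu_P^2,
\end{equation}
with the convention $0/0=0$.

A feasible point defines a rule in $\mathcal{R}_{L,H}$ that continues at $k$ with probability $w(k)/(w(k)+z(k))$, and otherwise outputs $y(k)/z(k)$. By induction on $|k|$, it stops at $k$ with probability $P(k)z(k)$, so it has cost $c$ and variance $v$.

Conversely, take any rule in $\mathcal{R}_{L,H}$. For each word $u$, consider the probability that the rule, when fed $u$, reaches its end and continues, the probability that it reaches its end and stops, and the latter multiplied by $h(u)$. Summing these over the words with histogram $k$ defines $w(k)$, $z(k)$, and $y(k)$. This point satisfies Eq.~\eqref{eq:constraints} and has the same cost as the rule. By the Cauchy--Schwarz inequality, its $v$ is at most the variance of the rule.

For each value of $c\in[t(1),t(L)]$, minimizing $v$ is therefore a second-order cone program with $O\big(\binom{L+K}{K}\big)$ variables, which is $O(L^2)$ in standard RB. A one-dimensional search over $c$ completes the optimization.

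\section{Adaptive reusing when new circuits are expensive}\label{app:strict}
When $\alpha$ is large, the optimal rule gives each circuit a number of shots roughly proportional to $\sigma_p$. This is Neyman's allocation~\cite{Neyman}, and it determines the first correction to $\Vopt$ for any finite outcome set.

\begin{theorem}\label{thm:strict}
Let $t(R)=\alpha+\beta R$, and fix $\beta$ and a law $\nu$ with $Z>0$. As $\alpha\to\infty$,
\begin{equation}
\Vopt=\alpha Z+2\sqrt{\alpha\beta Z}\,\E_\nu(\sigma_p)+o(\sqrt\alpha).
\end{equation}
If $\sigma_p$ is not almost surely constant, then $\Vopt<\Vfix$ for all sufficiently large $\alpha$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:wolfowitz} and the Cauchy--Schwarz inequality give $\V_\nu(h)\geq Z+(\E_\nu\sigma_p)^2/\E_\nu(\tau)$. Hence $\Vopt\geq(\sqrt{\alpha Z}+\sqrt\beta\,\E_\nu\sigma_p)^2$.

For the upper bound, fix an integer $k$ and a number $\zeta>0$, and put $\ell=\sqrt{\alpha/(\beta Z)}$. Compute the empirical standard deviation $\hat\sigma$ of the first $k$ shots. Then take $\lceil\ell(\hat\sigma+\zeta)\rceil$ further shots and output the mean of these further shots only. This is a reusing rule, and
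\begin{equation}
\V_\nu(h)\le Z+\frac1\ell\,\E\left(\frac{\sigma_p^2}{\hat\sigma+\zeta}\right),\qquad\E_\nu t(\tau)\le\alpha+\beta(k+1)+\beta\ell\,\E(\hat\sigma+\zeta).
\end{equation}
Multiplying the two bounds gives
\begin{equation}
\limsup_{\alpha\to\infty}\frac{\Vopt-\alpha Z}{\sqrt{\alpha\beta Z}}\le\E\left(\frac{\sigma_p^2}{\hat\sigma+\zeta}+\hat\sigma+\zeta\right).
\end{equation}
By dominated convergence, the right-hand side tends to $2\E_\nu(\sigma_p)$ as $k\to\infty$ and then $\zeta\to0$. Finally, $\Vfix\geq\alpha Z+2\sqrt{\alpha\beta ZY}$, and $\E_\nu(\sigma_p)<\sqrt Y$ unless $\sigma_p$ is almost surely constant.
\end{proof}

\end{document}
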